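\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hinf}{\mathcal{H}_\infty}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\dist}{dist}

\title{Superlinear Convergence of Subspace Frameworks for\\
$\Hinf$-Norm Minimization with Several Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

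\begin{document}
\maketitle

\begin{abstract}
Aliyev, Benner, Mengi, and Voigt minimize the $\Hinf$-norm of a large parametric
system by a greedy subspace framework. They prove superlinear convergence at
smooth, nondegenerate minimizers if there is a single parameter, or if
$d(d+1)/2$ further interpolation points are added per step, where $d$ is the
number of parameters. We prove that the further points are unnecessary. For
every $d$, the basic framework converges superlinearly with an explicit order
$1+(1+o(1))(\log d)/d$, and examples show that this asymptotic form is optimal.
An order greater than one persists at degenerate minimizers. At nonsmooth
minimizers the basic framework can stagnate. We give a certified variant, again
with one interpolation point per step, that converges globally without
smoothness assumptions or assumptions on the reduced systems, and does so
superlinearly whenever there are finitely many optimal parameter--frequency
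pairs. The proofs rest on an estimate for interpolation determinants.
\end{abstract}

\section{Introduction}

Consider a descriptor system
\[
 \tfrac{\mathrm d}{\mathrm dt}E(\mu)x=A(\mu)x+B(\mu)u,\qquad y=C(\mu)x
\]
with $n$ states, $m$ inputs, and $p$ outputs. The parameter $\mu$ ranges over a
compact, convex, semialgebraic set $\Omega\subset\R^d$, such as a box, and the
coefficients are real-analytic near $\Omega$. For $z=(\mu,\omega)$ put
\[
 D(z):=\ri\omega E(\mu)-A(\mu),\qquad H(z):=C(\mu)D(z)^{-1}B(\mu),\qquad
 \sigma(z):=\|H(z)\|.
\]
Here $\|\cdot\|$ is the spectral norm, and $|\cdot|$ will be the Euclidean norm.
For a stable system the $\Hinf$-norm is
$f(\mu):=\sup_{\omega\in\R}\sigma(\mu,\omega)$, and the task is to compute
$f_*:=\min_\Omega f$ when $n$ is large.

Building on \cite{ABMSV}, Aliyev, Benner, Mengi, and Voigt \cite{ABMV} proposed
to minimize the norm of a projected system, to enlarge the subspaces so that the
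projected system interpolates the full one at the minimizer $\mu^{(k)}$, and to
repeat. Write $e_k:=|\mu^{(k)}-\mu_*|$. Their main theorem is the local estimate
\begin{equation}\label{eq:old}
 e_{k+1}=\cO\big(e_k\max\{e_k,e_{k-1}\}\big),
\end{equation}
which corresponds to the order $(1+\sqrt5)/2$. It requires $f$ to be smooth with
an invertible Hessian at the minimizer $\mu_*$, along with regularity of the
projected systems. It covers the basic framework only for $d=1$. For $d\ge2$ it
concerns an extended framework with $d(d+1)/2$ additional large-scale norm
computations per step, although the experiments in \cite{ABMV} use the basic one.

The same gap was pointed out for Hermitian eigenvalue optimization by Kangal,
Meerbergen, Mengi, and Michiels \cite{KMMM}. Finer results are available for
eigenvalue problems with one parameter: Kressner, Lu, and Vandereycken
\cite{KLV} obtain the order $1+\sqrt2$, and Kangal and Mengi \cite{KM} treat
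nonsmooth minimizers. Related minimax problems are studied in \cite{M,AM}. We
know of no earlier proof that a basic framework of this type converges
superlinearly for $d\ge2$.

To state our results, let $\tau(q,\alpha)$, for an integer $q\ge1$ and
$\alpha>0$, be the unique solution $t>1$ of
\begin{equation}\label{eq:tau}
 \sum_{r=0}^\infty t^{-n_r}=\alpha,\qquad n_r:=\binom{q+r}{q},
\end{equation}
and put $\tau_d:=\tau(d,1)$. Thus $\tau_1=2$, $\tau_2\approx1.55$, and
$\tau_3\approx1.41$.
\begin{enumerate}
\item[\bf (i)] If the hypotheses of \cite{ABMV} hold at each step, the best
iterate of the \emph{basic} framework converges with R-order at least $\tau_d$,
for every $d$. The minimizer may lie on the boundary. If it is degenerate but an
isolated stationary point, the order is still greater than one
(Theorem~\ref{thm:main}).
\item[\bf (ii)] In the two cases covered by \eqref{eq:old}, the order improves
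to $1+\sqrt2$ and $2$, respectively (Proposition~\ref{prop:old}).
\item[\bf (iii)] The worst-case order is
$1+(\log d-\log\log d+\cO(1))/d$, as is $\tau_d$. In particular,
\eqref{eq:old} is false for the basic framework when $d\ge4$
(Theorem~\ref{thm:sharp}).
\item[\bf (iv)] The basic framework can fail at a nonsmooth minimizer
(Example~\ref{ex:fail}). A certified variant converges globally from arbitrary
initial subspaces. Its rate is superlinear even with several peak frequencies,
multiple singular values, and degenerate growth (Theorem~\ref{thm:cert}).
\end{enumerate}

The proof of \eqref{eq:old} shows that the reduced Hessian is accurate, which
one interpolation point per step does not guarantee when $d\ge2$. We observe
instead that the interpolation errors of successive steps, evaluated at the
iterates, form a triangular matrix, and that analyticity makes its determinant
small. Determinant estimates of this kind are classical in number theory
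\cite{BP}, and a triangular determinant also drives the analysis of greedy
reduced bases in \cite{DPW}. The closest rate result that we know is due to
Griewank, Schlenkrich, and Walther \cite{GSW}. For a quasi-Newton method, and
without assuming independent steps, they obtain the order given by
$t^d(t-1)=1$. This equation consists of the first two terms of \eqref{eq:tau}
with $q=d$, $\alpha=1$, so $\tau_d$ is strictly larger.

For fixed $n$ the subspaces eventually stop growing, so a rate is meaningful
only if its constants are independent of $n$. Ours depend only on a radius of
analyticity, on norm bounds for the coefficients, and on the data in the stated
hypotheses. The proofs also hold for bounded operators on a Hilbert space. The
letters $c$ and $\Lambda$ denote such positive constants and may change from
line to line.

\textbf{Outline.} Section~\ref{sec:frame} describes the frameworks and their
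interpolation properties. Section~\ref{sec:rate} proves the determinant
estimate and the convergence theorems. Section~\ref{sec:ex} contains the
examples that limit what can be proved. A technical lemma is proved in the
appendix.

\section{Subspace Frameworks}\label{sec:frame}

Let $X(z):=D(z)^{-1}B(\mu)$ and $Y(z):=D(z)^{-*}C(\mu)^*$. Given subspaces
$\cV_k,\cW_k$ of equal dimension with orthonormal bases $V_k,W_k$, define
\[
 D_k:=W_k^*DV_k,\qquad H_k:=CV_kD_k^{-1}W_k^*B,\qquad \sigma_k:=\|H_k\|.
\]
Algorithm~\ref{alg:basic} is the basic framework of \cite{ABMV}. Let
$\mathbf u_1,\dots,\mathbf u_d$ be the coordinate vectors of $\R^d$. For
$k\ge2$, the \emph{extended framework} of \cite{ABMV} also performs lines 3--5
at the points
\begin{equation}\label{eq:stencil}
 \mu^{(k)}+hv,\qquad h:=|\mu^{(k)}-\mu^{(k-1)}|,\qquad
 v\in\{\mathbf u_i\}\cup\{(\mathbf u_i+\mathbf u_j)/\sqrt2 : i<j\}.
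\end{equation}

\begin{algorithm}[ht]
\caption{The basic framework of \cite{ABMV}, started from $\cV_0,\cW_0$}
\label{alg:basic}
\begin{algorithmic}[1]
\FOR{$k=1,2,\dots$}
\STATE Choose $\mu^{(k)}\in\arg\min_{\mu\in\Omega}\sup_\omega\sigma_{k-1}(\mu,\omega)$.
\STATE Choose $\omega^{(k)}\in\arg\max_\omega\sigma(\mu^{(k)},\omega)$, and let
$z^{(k)}:=(\mu^{(k)},\omega^{(k)})$.
\STATE At $z^{(k)}$, let $(\widetilde V,\widetilde W)$ be $(X,Y)$ if $m=p$,
$(X,YH)$ if $m<p$, and $(XH^*,Y)$ if $m>p$.
\STATE $\cV_k:=\cV_{k-1}+\Col\widetilde V$ and $\cW_k:=\cW_{k-1}+\Col\widetilde W$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

For arbitrary $\widehat X,\widehat Y$ with residuals $R:=B-D\widehat X$ and
$S:=C^*-D^*\widehat Y$, substituting $B=D\widehat X+R$ and
$C=\widehat Y^*D+S^*$ gives the familiar primal--dual identity
\begin{equation}\label{eq:pd}
 H=C\widehat X+\widehat Y^*R+S^*D^{-1}R .
\end{equation}
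It yields the interpolation properties, which are known
\cite[Lemma~2.1]{ABMV}.

\begin{lemma}\label{lem:interp}
Let $j\le k$, and let $D$ and $D_k$ be invertible at $z^{(j)}$. Then
$H_k(z^{(j)})=H(z^{(j)})$. If $\sigma(z^{(j)})$ is a positive, simple singular
value, then also $\nabla\sigma_k(z^{(j)})=\nabla\sigma(z^{(j)})$.
\end{lemma}

\begin{proof}
Take $\widehat X=V_kD_k^{-1}W_k^*B$ and $\widehat Y=W_kD_k^{-*}V_k^*C^*$. Then
$\widehat Y^*R=0$, so $H-H_k=S^*D^{-1}R$. Moreover, $Xv\in\cV_k$ implies $Rv=0$,
and $Yu\in\cW_k$ implies $Su=0$. At $z^{(j)}$ we thus have $R=0$ or $S=0$, and
$H_k=H$. Let $u,v$ be unit singular vectors there, so that $Hv=\sigma u$ and
$H^*u=\sigma v$. In each case of line 4, both $Rv$ and $Su$ vanish. Hence
$u^*\partial(H-H_k)v=0$ for every partial derivative $\partial$, and
$\partial\sigma=\operatorname{Re}(u^*\partial H\,v)=\partial\sigma_k$.
\end{proof}

A reduced system may have spurious peaks, which Algorithm~\ref{alg:basic} need
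never correct. We therefore introduce a variant whose reduced objective is a
lower bound for $f$.

\begin{assumption}\label{ass:kappa}
We are given a compact interval $I$ and a number $\kappa$ such that
$f(\mu)=\max_{\omega\in I}\sigma(\mu,\omega)$ on $\Omega$, and
$\|D(z)^{-1}\|\le\kappa$ on $Z:=\Omega\times I$.
\end{assumption}

Such $I$ and $\kappa$ exist, for instance, if $E$ is invertible, the pencil is
stable, and $f>0$ on $\Omega$. Now let $\cV_k,\cW_k$ be any finite-dimensional
subspaces. Choose $\widehat X(z)$ with columns in $\cV_k$ to minimize
$\|R\|_F$, and $\widehat Y(z)$ with columns in $\cW_k$ to minimize $\|S\|_F$.
Since $D$ is invertible, these least squares solutions are unique and
continuous on $Z$. Define
\[
 \ell_k:=\|C\widehat X+\widehat Y^*R\|-\kappa\|R\|_F\|S\|_F .
\]
By \eqref{eq:pd},
\begin{equation}\label{eq:sandwich}
 \sigma-2\kappa\|R\|_F\|S\|_F\le\ell_k\le\sigma\qquad\text{on }Z.
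\end{equation}

\begin{algorithm}[ht]
\caption{The certified framework, started from arbitrary $\cV_0,\cW_0$}
\label{alg:cert}
\begin{algorithmic}[1]
\FOR{$k=1,2,\dots$}
\STATE $L_k:=\min_{\mu\in\Omega}\max_{\omega\in I}\ell_{k-1}(\mu,\omega)$,
attained at $\mu^{(k)}$.
\STATE Choose $\omega^{(k)}\in\arg\max_{\omega\in I}\sigma(\mu^{(k)},\omega)$,
and let $z^{(k)}:=(\mu^{(k)},\omega^{(k)})$.
\STATE $\cV_k:=\cV_{k-1}+\Col X(z^{(k)})$ and $\cW_k:=\cW_{k-1}+\Col Y(z^{(k)})$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

In Algorithm~\ref{alg:cert} we have $L_k\le f_*\le f(\mu^{(k)})$. The computable
gap $\Gamma_k:=f(\mu^{(k)})-L_k$ therefore bounds the distance from global
optimality.

\begin{remark}
Residual bounds like \eqref{eq:sandwich} are standard in reduced basis methods
\cite{QMN}, and lower bounds are the source of global convergence in
\cite{KMMM,M}. The two algorithms need the same number of norm computations and
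factorizations of the full system per step. If the coefficients are short linear
combinations of constant matrices, as in \cite{ABMV}, then $\ell_k$ can be
evaluated from precomputed Gram matrices at a cost independent of $n$. However,
line 2 of Algorithm~\ref{alg:cert} is a general minimax problem in $d+1$
variables, rather than the minimization of the norm of a small system.
\end{remark}

\section{Rate of Convergence Analysis}\label{sec:rate}

The errors need not decrease monotonically. We therefore bound the smallest
error among \emph{any} $N$ iterations by $\exp(-ct^N)$. Equivalently, at most
$\log_t\log(1/\varepsilon)+\cO(1)$ iterations have an error above
$\varepsilon$. We write $\cP(x,r)$ for the open complex polydisc with center $x$
and radius $r$.

\subsection{Interpolation Determinants}

Let $\nu_1\le\nu_2\le\cdots$ list the degrees of all monomials in $q$
variables. Exactly $n_r$ monomials have degree at most $r$, so
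$\nu_i=\#\{r\ge0:n_r<i\}$.

\begin{lemma}[Determinant estimate]\label{lem:det}
Let $g_1,\dots,g_N$ be holomorphic on $\cP(0,1)\subset\C^q$ with $|g_i|\le1$.
Let $x_1,\dots,x_N$ satisfy $\|x_j\|_\infty\le s_j/2$, where $0<s_j\le1$, and
suppose that $g_i(x_j)=0$ for $j<i$. If $s_{[1]}\ge\dots\ge s_{[N]}$ are the
sorted values $s_j$, then
\[
 \prod_{j=1}^N|g_j(x_j)|\le2^{qN}\prod_{j=1}^N s_{[j]}^{\nu_{N+1-j}} .
\]
\end{lemma}

\begin{proof}
The left-hand side is $|\det[g_i(x_j)]|$. Expand
$g_i(x)=\sum_\gamma g_{i\gamma}x^\gamma$. By Parseval's identity,
$\sum_\gamma|g_{i\gamma}|^2\le1$. Multilinearity gives the absolutely convergent
series
\[
 \det[g_i(x_j)]=\sum_{\gamma_1,\dots,\gamma_N}
 \det[g_{i\gamma_j}]_{i,j}\prod_jx_j^{\gamma_j}.
\]
Only tuples of distinct multi-indices contribute. For these, Hadamard's
inequality applied to the rows gives $|\det[g_{i\gamma_j}]|\le1$. Their sorted
degrees are at least $\nu_1,\dots,\nu_N$, so by the rearrangement inequality
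\[
 \prod_j|x_j^{\gamma_j}|\le\prod_j2^{-\deg\gamma_j}\,
 \prod_js_{[j]}^{\nu_{N+1-j}} .
\]
It remains to sum, using $\sum_\gamma2^{-\deg\gamma}=2^q$.
\end{proof}

If the diagonal entries control the distances of the points from the origin,
this estimate forces rapid decay. No general position of the points is needed.

\begin{lemma}[Superlinear decay]\label{lem:decay}
In Lemma~\ref{lem:det}, suppose also that $s_j\le\varepsilon\le1/2$ and
$|g_j(x_j)|\ge c_0s_j^\alpha$ for all $j$, where $c_0,\alpha>0$. For each
$t\in(1,\tau(q,\alpha))$ there is $c=c(q,\alpha,c_0,t)>0$ such that
$\min_js_j\le\varepsilon^{ct^N}$.
\end{lemma}

\begin{proof}
Write $s_{[j]}=\varepsilon^{a_j}$, so that $1\le a_1\le\dots\le a_N$. Put
$b_l:=a_1+\dots+a_l$ for $1\le l\le N$, and $b_l:=0$ for $l\le0$. Apply
Lemma~\ref{lem:det} to the $l$ indices with the largest $s_j$, kept in their
original order. Since $\sum_{j\le l}\nu_{l+1-j}a_j=\sum_rb_{l-n_r}$, taking
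logarithms gives
\begin{equation}\label{eq:rec}
 \sum_{r\ge0}b_{l-n_r}\le\alpha b_l+Ll,\qquad
 L:=\max\{0,\log_2(2^q/c_0)\}.
\end{equation}
Because $b_j\ge j$, the left-hand side is at least
$\frac l2\#\{r:n_r\le l/2\}$. Hence $b_l/l$ is bounded below by a function of
$l,q,\alpha,L$ that tends to infinity with $l$.

Fix $t_1\in(t,\tau(q,\alpha))$. Choose $r_0$ and $\zeta>0$ with
$\sum_{r\le r_0}t_1^{-n_r}\ge\alpha+\zeta$. Then choose $l_0>n_{r_0}$, depending
only on the stated data, such that $Ll\le\zeta b_l$ for $l_0\le l\le N$. For
these $l$, \eqref{eq:rec} implies
\[
 (\alpha+\zeta)b_l\ge\sum_{r\le r_0}b_{l-n_r}.
\]
The bound $b_l\ge t_1^{l-l_0}$ is trivial for $1\le l<l_0$, and now follows for
all $l\le N$ by induction. Thus $a_N\ge b_N/N\ge t_1^{N-l_0}/N\ge ct^N$.
\end{proof}

We also use the {\L}ojasiewicz inequality \cite[Theorem~6.4]{BM} in the
following form. If $\psi\ge0$ is continuous and subanalytic on a compact
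subanalytic set and has a nonempty zero set, then
\begin{equation}\label{eq:loj}
 \psi(x)\ge c\,\dist(x,\psi^{-1}(0))^a\qquad\text{for some }c,a>0.
\end{equation}
Functions obtained from analytic functions on compact semialgebraic sets by
semialgebraic operations and by maximization over a compact interval are
subanalytic \cite{DM}.

\subsection{The Basic Framework}

\begin{assumption}[Smoothness]\label{ass:smooth}
The point $z_*=(\mu_*,\omega_*)\in\Omega\times\R$ and the numbers
$\beta,\delta>0$ satisfy the following.
\begin{enumerate}
\item[\bf (i)] $\sigma(z_*)=f(\mu_*)$ is a positive, simple singular value,
$\|D(z_*)^{-1}\|\le1/\beta$, and $\partial_\omega^2\sigma(z_*)\le-\delta$.
\item[\bf (ii)] For $\mu\in\Omega$ near $\mu_*$, the supremum of
$\sigma(\mu,\cdot)$ is attained at a frequency that tends to $\omega_*$ as
$\mu\to\mu_*$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Regular run of radius $\eta$]\label{ass:run}
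For some $K\le\infty$, we have $|z^{(k)}-z_*|\le\eta$ for $1\le k\le K$. For
$1\le k<K$, in addition,
\begin{enumerate}
\item[\bf (i)] $D_k$ is square, $\|D_k(z_*)^{-1}\|\le1/\beta$, and
$\partial_\omega^2\sigma_k(z_*)\le-\delta$;
\item[\bf (ii)] for all $\mu\in\Omega$ sufficiently close to $\mu^{(k+1)}$, the
supremum of $\sigma_k(\mu,\cdot)$ is attained in
$[\omega_*-\eta,\omega_*+\eta]$.
\end{enumerate}
\end{assumption}

These are the conditions used for one step in \cite{ABMV}, now imposed at each
step. Condition (ii) is stated there at $\mu^{(k+1)}$ and used nearby, when the
reduced norm is differentiated. Earlier iterations can be absorbed into
$\cV_0,\cW_0$, so the numbering is no restriction. The next lemma is proved in
the appendix. It refines the uniform derivative bounds of \cite{KMMM,ABMV},
which are also obtained by analytic continuation.

\begin{lemma}[Uniform analyticity]\label{lem:analytic}
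Under Assumption~\ref{ass:smooth}, there are $\varrho\in(0,1]$, $M$, and
$\eta_0>0$ with the following properties. The function $f$ agrees on $\Omega$
near $\mu_*$ with a holomorphic function on $\cP(\mu_*,\varrho)$, again denoted
by $f$. For each regular run of radius $\eta\le\eta_0$ and each $1\le k<K$,
there is a holomorphic function $f_k$ on $\cP(\mu_*,\varrho)$ such that
\begin{enumerate}
\item[\bf (i)] $f$ and $f_k$ are real at real points and bounded in modulus by $M$;
\item[\bf (ii)] $f-f_k$ and its gradient vanish at $\mu^{(1)},\dots,\mu^{(k)}$;
\item[\bf (iii)] $\mu^{(k+1)}$ is a local minimizer of $f_k$ on $\Omega$.
\end{enumerate}
\end{lemma}

Let $\Pi$ be the Euclidean projection onto $\Omega$. For a smooth function $F$,
put $\chi_F(\mu):=|\mu-\Pi(\mu-\nabla F(\mu))|$. Its zeros are the stationary
points of $F$ on $\Omega$. We shall assume that, for some $c_1,\alpha>0$,
\begin{equation}\label{eq:eb}
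 \chi_f(\mu_*)=0,\qquad \chi_f(\mu)\ge c_1|\mu-\mu_*|^\alpha
 \quad\text{for }\mu\in\Omega\text{ near }\mu_*.
\end{equation}
By \eqref{eq:loj}, this holds for some $\alpha$ whenever $\mu_*$ is an isolated
stationary point. It holds with $\alpha=1$ if $\mu_*$ is stationary and
$\nabla^2f(\mu_*)$ is positive definite, as in \cite{ABMV}.

The last claim is a standard error bound. Suppose that
$0\prec\lambda I\preceq\nabla^2F\preceq\lambda'I$ on a ball containing
$\mu,\bar\mu\in\Omega$, and that $\bar\mu$ is stationary. Put
$\Delta=\mu-\bar\mu$, $G=\nabla F(\mu)-\nabla F(\bar\mu)$, and
$w=\mu-\Pi(\mu-\nabla F(\mu))$. Adding the variational inequalities for the
projection and for $\bar\mu$ gives $(G-w)^T(w-\Delta)\ge0$. Hence
$\lambda|\Delta|^2\le G^T\Delta\le(\lambda'+1)|\Delta||w|$, that is,
\begin{equation}\label{eq:pang}
 |\mu-\bar\mu|\le\frac{\lambda'+1}{\lambda}\,\chi_F(\mu).
\end{equation}

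\begin{theorem}[Superlinear convergence for every $d$]\label{thm:main}
Let Assumption~\ref{ass:smooth} and \eqref{eq:eb} hold. There is $\eta>0$ such
that every regular run of Algorithm~\ref{alg:basic} of radius $\eta$ has the
following properties, with constants independent of the run and of $K$.
\begin{enumerate}
\item[\bf (i)] For each $t\in(1,\tau(d,\alpha))$ there is $c>0$ such that every
set $\cK$ of $N$ indices of the run satisfies
\[
 \min_{k\in\cK}e_k\le\Big(\max_{k\in\cK}e_k\Big)^{ct^N}.
\]
In particular, $\min_{j\le k}e_j\le\eta^{ct^k}$, and $\mu^{(k)}\to\mu_*$ if
$K=\infty$.
\item[\bf (ii)] If $\alpha=1$, every set $\cK$ of $d+2$ indices satisfies
$\min_{k\in\cK}e_k\le\Lambda\max_{k\in\cK}e_k^2$.
\item[\bf (iii)] If also $\nabla^2f_k(\mu_*)\succeq\beta I$ for $1\le k<K$, then
$e_{k+1}\le\Lambda\eta^{ct^k}$. Thus the whole sequence has R-order at least
$\tau(d,\alpha)$.
\end{enumerate}
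\end{theorem}

\begin{proof}
Put $r:=\varrho/2$. Take $\eta\le\min\{\eta_0,r^2/4\}$ so small that
\eqref{eq:eb} applies within distance $\eta$ of $\mu_*$. By
Lemma~\ref{lem:analytic}(iii),
$\mu^{(k+1)}=\Pi(\mu^{(k+1)}-\nabla f_k(\mu^{(k+1)}))$. Since $\Pi$ is
nonexpansive,
\begin{equation}\label{eq:key}
 c_1e_{k+1}^\alpha\le\chi_f(\mu^{(k+1)})\le|\nabla(f-f_k)(\mu^{(k+1)})|.
\end{equation}
By Cauchy's estimate, the first partial derivatives of $f-f_k$ are bounded by
$2M/r$ on $\cP(\mu_*,r)$. Let $\partial_i(f-f_k)$ be one of largest modulus at
$\mu^{(k+1)}$, and define
\[
 g_{k+1}(x):=\frac{r}{2M}\,\partial_i(f-f_k)(\mu_*+rx),\qquad g_1:=1,\qquad
 x_k:=\frac{\mu^{(k)}-\mu_*}{r},\qquad s_k:=\frac{2e_k}{r}.
\]
Then $|g_k|\le1$ on $\cP(0,1)$, and $g_k(x_j)=0$ for $j<k$ by
Lemma~\ref{lem:analytic}(ii). By \eqref{eq:key}, $|g_k(x_k)|\ge c_0s_k^\alpha$
for a constant $c_0>0$. These properties pass to every subset of the indices.
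In (i) and (ii) we may assume that no $e_k$, $k\in\cK$, is zero.

\textbf{(i)} Let $\bar e:=\max_{\cK}e_k\le r^2/4$. For $k\in\cK$ we have
$e_k\le s_k\le\bar e^{1/2}\le1/2$. Apply Lemma~\ref{lem:decay} with $q=d$ and
$\varepsilon=\bar e^{1/2}$. It follows also that only finitely many $e_k$ exceed
any given positive number.

\textbf{(ii)} Replace the function belonging to the first index of $\cK$ by the
constant $1$. Since $(\nu_1,\dots,\nu_{d+2})=(0,1,\dots,1,2)$,
Lemma~\ref{lem:det} gives
\[
 c_0^{d+1}s_{[2]}\cdots s_{[d+2]}\le2^{d(d+2)}s_{[1]}^2s_{[2]}\cdots s_{[d+1]}.
\]
Cancel the common factors.

\textbf{(iii)} The third derivatives of $f_k$ are uniformly bounded near
$\mu_*$, so $\nabla^2f_k\succeq\beta I/2$ within distance $\eta$ of $\mu_*$ if
$\eta$ is small. For $j\le k$, \eqref{eq:pang} and interpolation give
\[
 |\mu^{(j)}-\mu^{(k+1)}|\le\Lambda\chi_{f_k}(\mu^{(j)})
 =\Lambda\chi_f(\mu^{(j)})\le\Lambda e_j .
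\]
The last step uses that $\chi_f$ is Lipschitz and vanishes at $\mu_*$. Thus
$e_{k+1}\le\Lambda\min_{j\le k}e_j$, and (i) applies.
\end{proof}

The proof uses only that $\mu^{(k+1)}$ is stationary for $f_k$. The theorem
therefore also covers local solvers for the reduced problems.

Lemma~\ref{lem:analytic} also sharpens \eqref{eq:old} in both cases for which it
was proved. Part (i) below carries the order found in \cite{KLV} over to the
present minimax problem.

\begin{proposition}\label{prop:old}
Let Assumption~\ref{ass:smooth} and \eqref{eq:eb} hold with $\alpha=1$. Consider
a regular run of sufficiently small radius $\eta$, and $k<K$ with
$e_1,\dots,e_k>0$.
\begin{enumerate}
\item[\bf (i)] For Algorithm~\ref{alg:basic} with $d=1$, all $N\ge1$, and
$k\ge N+2$, we have $e_{k+1}\le\Lambda_Ne_k(e_{k-1}\cdots e_{k-N})^2$. The
R-order is at least $1+\sqrt2$.
\item[\bf (ii)] For the extended framework, with its additional interpolation
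points also within distance $\eta$ of $z_*$, and $k\ge2$, we have
$e_{k+1}\le\Lambda e_k\max\{e_k,e_{k-1}\}^2$. The R-order is at least $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $F:=f-f_k$. By \eqref{eq:key}, a repeated iterate must equal $\mu_*$. Hence
$\mu^{(1)},\dots,\mu^{(k)}$ are distinct.

\textbf{(i)} For $k>N$ we can write $F=w^2G$ with
$w(\mu)=\prod_{j=k-N}^k(\mu-\mu^{(j)})$. By the maximum principle and Cauchy's
estimate, $G$ and $G'$ are bounded near $\mu_*$ by a constant depending on $N$.
So \eqref{eq:key} gives $e_{k+1}\le\Lambda_N|w|(|w'|+|w|)$, evaluated at
$\mu^{(k+1)}$. The case $N=1$ shows that
$e_{k+1}\le\Lambda\eta^2(e_{k+1}+e_k)$. For small $\eta$ we get
$e_{k+1}\le e_k/2$ at every step $k\ge2$. Consequently
$|\mu^{(k+1)}-\mu^{(j)}|\le2e_j$ for $2\le j\le k$, and the stated bound
follows. Its order solves $t^{-1}+2\sum_{j=1}^Nt^{-j-1}=1$, and tends to
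$1+\sqrt2$ as $N\to\infty$.

\textbf{(ii)} The proof of Lemma~\ref{lem:analytic}(ii) applies to the points
\eqref{eq:stencil} as well. For each direction $v$ there,
$s\mapsto F(\mu^{(k)}+sv)$ has double zeros at $0$ and $h$, and a uniformly
bounded fourth derivative. Hence $v^T\nabla^2F(\mu^{(k)})v=\cO(h^2)$. The
matrices $vv^T$ span the symmetric matrices, so
$\nabla^2F(\mu^{(k)})=\cO(h^2)$. Expanding $\nabla F(\mu^{(k)}+hv)=0$ now gives
$\nabla^3F(\mu^{(k)})[v,v,\cdot]=\cO(h)$, and so $\nabla^3F(\mu^{(k)})=\cO(h)$.
With $\Delta:=|\mu^{(k+1)}-\mu^{(k)}|\le e_{k+1}+e_k$, Taylor's theorem and
\eqref{eq:key} yield $e_{k+1}\le\Lambda\Delta(h+\Delta)^2$. For small $\eta$
this implies $e_{k+1}\le e_k$. Now use $\Delta\le2e_k$ and $h\le e_k+e_{k-1}$.
The order solves $t^2=t+2$.
\end{proof}

\subsection{The Certified Framework}

We now drop Assumptions~\ref{ass:smooth} and \ref{ass:run}. Let
\[
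 Z_*:=\{(\mu,\omega)\in Z:\ \sigma(\mu,\omega)=f(\mu)=f_*\}
\]
be the set of optimal parameter--frequency pairs. It is the zero set of the
continuous subanalytic function $(f(\mu)-f_*)+(f(\mu)-\sigma(z))\ge0$. By
\eqref{eq:loj}, there always exist $c_2,\alpha>0$ such that
\begin{equation}\label{eq:growth}
 c_2\dist(z,Z_*)^{2\alpha}\le f(\mu)-f_*\qquad
 \text{for all }z=(\mu,\omega)\in Z\text{ with }\sigma(z)=f(\mu).
\end{equation}

\begin{theorem}[Global and nonsmooth convergence]\label{thm:cert}
Under Assumption~\ref{ass:kappa}, the following hold for every run of
Algorithm~\ref{alg:cert} and every set $\cK$ of $N$ indices. The constants do
not depend on the initial subspaces.
\begin{enumerate}
\item[\bf (i)] We have $\min_{k\in\cK}\Gamma_k\le\Lambda\exp(-cN^{1/(d+1)})$. In
particular, $\Gamma_k\to0$ and $\dist(z^{(k)},Z_*)\to0$.
\item[\bf (ii)] If $Z_*$ consists of $J<\infty$ points, then for each
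$t\in(1,\tau(d+1,\alpha))$,
\[
 \min_{k\in\cK}\Gamma_k\le\Lambda\exp\big(-c\,t^{N/J}\big).
\]
Thus global optimality within $\varepsilon$ is certified after
$\cO(\log\log(1/\varepsilon))$ iterations.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $q:=d+1$. Regard $\Phi(z):=(X(z),Y(z))$ as a vector in a Hilbert space, with
the Frobenius norm. Continue $Y$ to complex $z$ as
$D(\bar z)^{-*}C(\bar\mu)^*$. By compactness and the bound $\kappa$, there are
$\varrho$ and $M$ such that $\Phi$ is holomorphic and bounded by $M$ on
$\cP(z,\varrho)$ for every $z\in Z$. Let
\[
 \xi_k:=\dist\big(\Phi(z^{(k)}),\ \operatorname{span}\{\Phi(z^{(j)}):j<k\}\big).
\]
An element of this span is a pair of matrices with columns in $\cV_{k-1}$ and
$\cW_{k-1}$. So the least squares residuals that define $\ell_{k-1}(z^{(k)})$
satisfy $\|R\|_F,\|S\|_F\le\|D(z^{(k)})\|\xi_k$. Since
$L_k\ge\ell_{k-1}(z^{(k)})$, \eqref{eq:sandwich} gives
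\begin{equation}\label{eq:gap}
 \Gamma_k\le\sigma(z^{(k)})-\ell_{k-1}(z^{(k)})\le\Lambda\xi_k^2 .
\end{equation}
In particular, the gaps are uniformly bounded. We may assume that $\Gamma_k>0$
on $\cK$. For $k\in\cK$, let $w_k$ be the normalized component of
$\Phi(z^{(k)})$ orthogonal to the span, and put
$g_k(z):=\langle\Phi(z),w_k\rangle/M$. These functions are holomorphic and
bounded by $1$ on the polydiscs above, and
\[
 g_k(z^{(j)})=0\quad(j<k),\qquad g_k(z^{(k)})=\xi_k/M.
\]

\textbf{(i)} Cover $Z$ by a fixed number $J_0$ of polydiscs
$\cP(z,\varrho/4)$, $z\in Z$. One of them contains $z^{(k)}$ for $N'\ge N/J_0$
indices in $\cK$. Rescale the concentric polydisc of radius $\varrho$ to
$\cP(0,1)$, and apply Lemma~\ref{lem:det} with all $s_j=1/2$. There are at most
$(r+1)^q$ monomials of degree at most $r$, so $\nu_j\ge j^{1/q}-1$. The mean of
$\nu_1,\dots,\nu_{N'}$ is therefore at least $\frac12(N')^{1/q}-1$. Taking
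$N'$th roots gives
\[
 \min_{k\in\cK}\xi_k\le M\,2^{q+1-(N')^{1/q}/2},
\]
and \eqref{eq:gap} proves the bound. Hence only finitely many gaps exceed any
given positive number. The last assertion follows from \eqref{eq:growth} and
$f(\mu^{(k)})-f_*\le\Gamma_k$.

\textbf{(ii)} Put $s_k:=(2/\varrho)(\Gamma_k/c_2)^{1/(2\alpha)}$. By
\eqref{eq:growth} and \eqref{eq:gap},
\[
 \dist(z^{(k)},Z_*)\le\varrho s_k/2,\qquad |g_k(z^{(k)})|\ge c_0s_k^\alpha .
\]
By (i), the number of indices with $s_k>1/2$ is at most a constant $N_0$. For
$N\le N_0$ it suffices to enlarge $\Lambda$. Otherwise discard these indices,
and assign each remaining $k\in\cK$ to a point of $Z_*$ nearest to $z^{(k)}$.
Some point receives $N'\ge(N-N_0)/J$ indices. Rescale the polydisc of radius
$\varrho$ about it and apply Lemma~\ref{lem:decay} with $\varepsilon=1/2$. This
gives $\min_{\cK}s_k\le2^{-ct^{N'}}$, which is the assertion after adjusting the
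constants.
\end{proof}

\begin{remark}
The set $Z_*$ is finite if $f$ has finitely many global minimizers and
$\sigma(\mu,\cdot)$ is not constant on $I$ at any of them. Indeed, the peak
frequencies are zeros of the analytic function
$\omega\mapsto\det(f_*^2I_m-H^*H)$, which is nonzero wherever $\sigma<f_*$. No
condition on multiplicities or second derivatives is involved.
\end{remark}

\section{Worst-Case Examples}\label{sec:ex}

\subsection{Stagnation at a Nonsmooth Minimizer}

Theorem~\ref{thm:cert} does not hold for Algorithm~\ref{alg:basic}, even when
the reduced systems are stable and very accurate.

\begin{example}\label{ex:fail}
Let $\Omega=[-\frac12,\frac12]$, let $a>0$ be small, and take $E=I_4$,
\[
 A=\begin{bmatrix}-1&0&0&0\\0&-1&-1&-a\\0&1&0&0\\0&a&0&-1\end{bmatrix},\quad
 B=\begin{bmatrix}1&0\\0&1\\0&0\\0&0\end{bmatrix},\quad
 C(\mu)=\begin{bmatrix}1+\mu&0&0&0\\0&(1-\mu)/\gamma&0&0\end{bmatrix}.
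\]
Here $\gamma$ is the $\Hinf$-norm of the stable function
$h_a(s):=\big(s+1+s^{-1}+a^2/(s+1)\big)^{-1}$. On the imaginary axis the real
part of $1/h_a$ exceeds $1$, and $h_a$ vanishes at $0$ and $\infty$, so
$\gamma<1$. Evaluation at $s=\ri$ shows that $\gamma\to1$ as $a\to0$. The
transfer function is
$\operatorname{diag}\big((1+\mu)/(s+1),\,(1-\mu)h_a(s)/\gamma\big)$. Hence
$f(\mu)=1+|\mu|$.

Let $\cV_0=\cW_0$ be spanned by the first three coordinate vectors. The
projection replaces $h_a$ by $h_0$, whose norm is $1$. The reduced norm is
$\max\{1+\mu,(1-\mu)/\gamma\}$, so $\mu^{(1)}=(1-\gamma)/(1+\gamma)>0$ and
$\omega^{(1)}=0$. The columns of $X(z^{(1)})$ and $Y(z^{(1)})$ are multiples of
the first and third coordinate vectors. The subspaces therefore never change,
and Algorithm~\ref{alg:basic} stays at a point where $f'=1$.
\end{example}

\subsection{Asymptotic Optimality of the Order}

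Let $\widehat\tau_d>1$ be the solution of $t^{-1}+2t^{-d}=1$.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$, $t>\widehat\tau_d$, and $\Omega=[-\frac12,\frac12]^d$. For all
sufficiently small $\varepsilon>0$ and all $K\le\infty$, there are a stable
system of order $K+1$ with $m=p=1$ and $f(\mu)=1+\frac12|\mu|^2$, and initial
subspaces, for which Algorithm~\ref{alg:basic} produces
\[
 e_k=\varepsilon^{t^{k-1}},\qquad 1\le k\le K.
\]
The run is regular of radius $\varepsilon$. All other hypotheses of
Theorem~\ref{thm:main}, including those of parts (ii) and (iii), hold with
constants independent of $\varepsilon$ and $K$. For $K=\infty$ the state space
is $\ell^2$.
\end{theorem}

\begin{proof}
Put $\varepsilon_k:=\varepsilon^{t^{k-1}}$. Let $i(k)\in\{1,\dots,d\}$ be
congruent to $k$ modulo $d$, and put $y_k:=\varepsilon_k\mathbf u_{i(k)}$. We
construct a system for which $\mu^{(k)}=y_k$.

\emph{Step 1: auxiliary polynomials.} Define
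\[
 \pi_{k,i}(x):=\prod_{j<k,\ i(j)=i}\Big(1-\frac{x}{\varepsilon_j}\Big),\quad
 a_k(\mu):=1+\sum_{i=1}^d\big(\pi_{k,i}(\mu_i)-1\big),\quad
 w_k(\mu):=\mu_{i(k)}\pi_{k,i(k)}(\mu_{i(k)}).
\]
Both $a_k$ and $w_k$ vanish at $y_1,\dots,y_{k-1}$. At $y_k$ we have
\[
 a_k=\theta_k,\qquad w_k=\varepsilon_k\theta_k,\qquad
 \nabla w_k=\theta_k'\mathbf u_{i(k)},
\]
where $\theta_k$ and $\theta_k'$ are the values of $\pi_{k,i(k)}$ and
$(x\pi_{k,i(k)})'$ at $\varepsilon_k$. For small $\varepsilon$ we have
$\sum_{j<k}\varepsilon_k/\varepsilon_j\le1/4$ for all $k$, and hence
$\theta_k,\theta_k'\in[\frac12,1]$.

Let $\lambda_1:=t^{-1}/(1-t^{-d})$ and $\lambda_2:=t^{-d}/(1-t^{-d})$. As
$t>\widehat\tau_d$, the number $\zeta:=(1-\lambda_1-\lambda_2)/2$ is positive.
Set
\[
 b_k:=\varepsilon_k^{\lambda_1+\zeta}a_k,\qquad
 c_k:=\frac{\varepsilon_k^{\lambda_2+\zeta}}{\theta_k\theta_k'}
 \Big(w_k-\frac{\varepsilon_k}{2}a_k\Big).
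\]
These polynomials vanish at $y_1,\dots,y_{k-1}$ but not at $y_k$. Moreover, at
$y_k$,
\begin{equation}\label{eq:design}
 \nabla(b_kc_k)=\frac{\varepsilon_k}{\theta_k\theta_k'}
 \big(a_k\nabla w_k+(w_k-\varepsilon_ka_k)\nabla a_k\big)=y_k=\nabla f(y_k).
\end{equation}

\emph{Step 2: bounds.} For $|x|\le1$ we have
$|1-x/\varepsilon_j|\le2/\varepsilon_j$, and
$\varepsilon_j=\varepsilon_k^{t^{j-k}}$. The sum of $t^{j-k}$ over $j<k$ with
$i(j)=i$ is at most $\lambda_1$, and at most $\lambda_2$ if $i=i(k)$. So on the
unit polydisc, $|a_k|\le(2d+1)2^k\varepsilon_k^{-\lambda_1}$ and
$|w_k|\le2^k\varepsilon_k^{-\lambda_2}$. Since $\lambda_1<1$, it follows that
$|b_k|,|c_k|\le\Lambda2^k\varepsilon_k^\zeta$. The sum of these bounds over all
$k$ tends to zero with $\varepsilon$. By Cauchy's estimate, for small
$\varepsilon$ all the functions
\[
 f_k:=f-\sum_{k<j\le K}b_jc_j,\qquad k\ge0,
\]
satisfy $f_k\ge\frac12$ and $\nabla^2f_k\succeq\frac12I$ on $\Omega$. For
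$j>k+1$ the product $b_jc_j$ has zero gradient at $y_{k+1}$. By
\eqref{eq:design}, $y_{k+1}$ is therefore the unique minimizer of $f_k$ on
$\Omega$ for $k<K$.

\emph{Step 3: the system.} Take
\[
 E=I,\qquad A=-I,\qquad B=(1,b_1,b_2,\dots)^T,\qquad C=(f_0,c_1,c_2,\dots),
\]
with $K+1$ entries in $B$ and $C$. These are uniformly bounded on the unit
polydisc, and $H=f(\mu)/(\ri\omega+1)$. Let $\mathcal U_k$ be the span of the
first $k+1$ coordinate vectors, and start from $\cV_0=\cW_0=\mathcal U_0$.
Suppose that $\cV_k=\cW_k=\mathcal U_k$ with $k<K$. Then
$H_k=f_k(\mu)/(\ri\omega+1)$, so $z^{(k+1)}=(y_{k+1},0)$. The new vectors
$B(y_{k+1})$ and $C(y_{k+1})^T$ lie in $\mathcal U_{k+1}\setminus\mathcal U_k$.
Hence $\cV_{k+1}=\cW_{k+1}=\mathcal U_{k+1}$, and induction proves the formula
for $e_k$. All peaks are at $\omega=0$, and the hypotheses hold with $z_*=0$,
$\beta=\delta=\frac12$, and $\alpha=1$.
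\end{proof}

The worst-case order at a nondegenerate minimizer thus lies in
$[\tau_d,\widehat\tau_d]$. Now $\tau_d$ exceeds the root of $t^d(t-1)=1$, and
$\widehat\tau_d$ solves $t^{d-1}(t-1)=2$. With $t=1+x/d$, these equations become
$xe^x=(1+o(1))d$ and $xe^x=(2+o(1))d$. Both ends of the interval therefore equal
\[
 1+\frac{\log d-\log\log d+\cO(1)}{d}\qquad(d\to\infty).
\]
For $d\ge4$ we have $\widehat\tau_d<(1+\sqrt5)/2$. Choosing $t$ between these
two numbers makes $e_{k+1}/(e_ke_{k-1})$ unbounded. So \eqref{eq:old} does not
extend to the basic framework.

\section{Concluding Remarks}

One interpolation point per step suffices for superlinear convergence with any
number of parameters. At a smooth, nondegenerate minimizer, the local iteration
count of the basic framework for accuracy $\varepsilon\to0$ is in the worst case
$(d/\log d)\log\log(1/\varepsilon)$, up to a factor that tends to one as
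$d\to\infty$. Replacing the reduced norm by a residual lower bound removes the
assumptions on smoothness and on the reduced systems. The price is a known bound
$\kappa$ and a less structured subproblem.

We have not determined the exact worst-case order for fixed $d\ge2$, and we do
not claim that the order in Theorem~\ref{thm:cert} is sharp. All results assume
exact arithmetic and exactly solved subproblems. The practical performance of
Algorithm~\ref{alg:cert} has not been tested.

\appendix
\section{Proof of Lemma~\ref{lem:analytic}}

We choose radii $r_1>r_2>r_3>\varrho>\eta_0$ in turn, independently of $k$ and
of the run.

\emph{Continuation of $\sigma_k$.} Choose $r_1\le1$ such that $D,B,C$ are
holomorphic and bounded on $\cP(z_*,r_1)$, with $\|D(z)-D(z_*)\|\le\beta/2$. The
bases $V_k,W_k$ are orthonormal, so $\|D_k(z)^{-1}\|\le2/\beta$ there. Hence
\[
 T_k(z):=\begin{bmatrix}0&H_k(z)\\H_k(\bar z)^*&0\end{bmatrix}
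\]
is holomorphic and uniformly bounded, and so is the matrix $T(z)$ formed in the
same way from $H$. By Cauchy's estimate they are uniformly Lipschitz on
$\cP(z_*,r_1/2)$. Lemma~\ref{lem:interp} gives $T_k(z^{(k)})=T(z^{(k)})$, whence
\[
 \|T_k(z)-T(z_*)\|\le\Lambda(|z-z_*|+\eta).
\]
The Hermitian matrix $T(z_*)$ has the simple largest eigenvalue $\sigma(z_*)$.
Let $\gamma$ be its distance from the other eigenvalues. For small $r_2$ and
$\eta_0$, the last bound is at most $\gamma/4$ on $\cP(z_*,r_2)$. By the
Bauer--Fike theorem and continuity, $T_k(z)$ has exactly one eigenvalue, counted
with multiplicity, within distance $\gamma/2$ of $\sigma(z_*)$. This eigenvalue
is holomorphic and uniformly bounded, and equals $\sigma_k(z)$ for real $z$. We
denote it by $\sigma_k$ also for complex $z$. In particular, the second
derivative in Assumption~\ref{ass:run} exists. The same argument applies to
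$\sigma$, which is positive and simple at every $z^{(j)}$. By
Lemma~\ref{lem:interp} and the choice of $\omega^{(j)}$,
\begin{equation}\label{eq:stat}
 \partial_\omega\sigma_k(z^{(j)})=\partial_\omega\sigma(z^{(j)})=0,\qquad j\le k.
\end{equation}

\emph{Continuation of the peak.} Put
$\lambda:=\partial_\omega^2\sigma_k(z_*)\le-\delta$. By Cauchy's estimate we can
choose $r_3$ such that $|\partial_\omega^2\sigma_k-\lambda|\le\delta/2$ on the
closure of $\cP(z_*,r_3)$. By \eqref{eq:stat} with $j=k$, for small $\varrho$
and $\eta_0$,
\[
 |\partial_\omega\sigma_k(\mu,\omega_*)|\le\Lambda(\varrho+\eta)\le\delta r_3/2
 \qquad\text{on }\cP(\mu_*,\varrho).
\]
The map $\omega\mapsto\omega-\partial_\omega\sigma_k(\mu,\omega)/\lambda$ thus
sends the disc $|\omega-\omega_*|\le r_3$ into itself and has Lipschitz constant
at most $1/2$. Its fixed point $\omega_k(\mu)$ is the uniform limit of the
iterates started at $\omega_*$. It is therefore holomorphic in $\mu$, and real
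for real $\mu$. Define $f_k(\mu):=\sigma_k(\mu,\omega_k(\mu))$. For real $\mu$
this is the maximum of the strictly concave function $\sigma_k(\mu,\cdot)$ on
$[\omega_*-r_3,\omega_*+r_3]$. The same construction applies to $\sigma$, since
$\partial_\omega\sigma(z_*)=0$. By Assumption~\ref{ass:smooth}(ii), the
resulting function agrees with $f$ on $\Omega$ near $\mu_*$. This proves (i).

\emph{Interpolation and minimality.} By \eqref{eq:stat} and uniqueness of the
fixed point, $\omega_k(\mu^{(j)})=\omega^{(j)}$ for $j\le k$. Hence
$f_k(\mu^{(j)})=\sigma_k(z^{(j)})$ and
$\nabla f_k(\mu^{(j)})=\nabla_\mu\sigma_k(z^{(j)})$. The same formulas hold for
$f$ and $\sigma$, so Lemma~\ref{lem:interp} gives (ii). Finally, by
Assumption~\ref{ass:run}(ii), $f_k$ equals $\sup_\omega\sigma_k(\cdot,\omega)$
on $\Omega$ near $\mu^{(k+1)}$. This gives (iii). \hfill$\square$

\end{document}
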